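# A short proof of Nekrasov's formula

Claude

*Autonomous unpublished manuscript*

## 1. Aims and scope

### 1.1. Nekrasov's formula

**1.1.1.** The first new result of Okounkov's lectures [O] is a closed formula, conjectured by Nekrasov [N], for the K-theoretic Donaldson–Thomas invariants of points on a threefold. This note gives a simpler proof of it, for $\mathbb C^3$ and for all other threefolds.

**1.1.2.** Let $X$ be a nonsingular quasiprojective complex threefold with canonical bundle $K$, and let a torus $\mathsf T$ act on $X$ with proper fixed locus. If $X$ is projective, $\mathsf T$ may be trivial. For a connected group of symmetries one takes a maximal torus. Euler characteristics are rational functions on $\mathsf T$, defined by localization when $X$ is not proper.

Fix equivariant line bundles with $L_4\otimes L_5=K$. Write $L^{[n]}$ for the bundle on $\operatorname{Hilb}(X,n)$ with fibre $H^0(\mathcal O_Z\otimes L)$, and put $K_{\rm vir}=(\det T^{\rm vir})^{-1}$. The series to be computed is

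$$
\mathsf Z_X=\sum_{n\ge0}(-z)^n\,\chi\Bigg(\operatorname{Hilb}(X,n),\ \mathcal O^{\rm vir}\otimes\bigg(K_{\rm vir}\otimes\frac{\det L_4^{[n]}}{\det L_5^{[n]}}\bigg)^{1/2}\Bigg).\tag{1}
$$

Let $\psi^k$ raise $z$ and all weights of $\mathsf T$ to the $k$th power, and let $\mathsf S^\bullet=\exp\sum_{k>0}\psi^k/k$.

**Theorem** ([O, Section 3.3]).

$$
\mathsf Z_X=\mathsf S^\bullet\,\chi\left(X,\ \frac{zL_4\,(T_X+K-T_X^\vee-K^{-1})}{(1-zL_4)(1-zL_5^{-1})}\right).
$$

### 1.2. The old and the new

**1.2.1.** For $\mathbb C^3$, Okounkov shows that the twisted virtual structure sheaves, with the correct signs, form a factorizable sequence. This makes $\mathsf Z$ a plethystic exponential, and rigidity reduces its computation to a limit. The limit is found from an index computation in the appendix of [NO] and a refinement [OR] of MacMahon's formula. For general $X$ he points to relative invariants and the cobordism argument of [LP].

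The $\mathbb C^3$ formula is also a specialization of the "magnificent four" formula. The proofs of the latter by Kool and Rennemo [KR] and by Cao [C] take Okounkov's theorem as input. The proof by Liu [Liu] uses a degeneration formula, a quantum difference equation and an analysis of poles, and reaches general local fourfolds by degeneration and cobordism.

**1.2.2.** For $\mathbb C^3$ we need only the localization formula. Each coefficient of $\ln\mathsf Z$ is a rational function of three variables. Its poles must cancel on every projective toric threefold with every line bundle. Together with rigidity, this shows that the function is determined by its first-order term along $t_1t_2=1$. Only stacks of equal hooks contribute to that term, and partial fractions sum them. This is Section 3. It uses no factorization, no index and no enumeration of plane partitions.

Section 4 passes to arbitrary $X$ by a dévissage on the symmetric powers of $X$. This replaces relative invariants, the degeneration formula and cobordism. The cohomological formula of [MNOP2, Li, LP] is not used.

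**1.2.3.** Several ideas are borrowed.

- The boundedness in 3.3.1 is Okounkov's rigidity argument.
- Controlling the logarithm of a partition function by cancellation of poles goes back to [MNOP2], where relative theory is used, and to [NY] for surfaces.
- The order of vanishing in 3.4.1 and the device of computing to first order come from Okounkov and Pandharipande [OP, Section 4]. We include a proof.
- Induction over diagonals also underlies the factorization lemma of [O, Section 5.3], and we compare sheaves as in [O, Section 2.2]. Our version needs no multiplicative structure on the sheaves.
- Universality for Hilbert schemes of points is studied in [EGL, Li, R, H]. Closest to Section 4 is Behrend's cohomological treatment [B] of zero-cycles on nonproper families.

## 2. Before we start

### 2.1. Standard tools

**2.1.1.** A bar denotes the dual, and $\Lambda^\bullet=\sum(-1)^i\Lambda^i$. If $W=\sum m_\mu\,\mu$ is a virtual $\mathsf T$-module with no trivial weight, then

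$$
\mathsf S^\bullet W=\prod_\mu(1-\mu)^{-m_\mu},\qquad 
\mathsf S^\bullet\overline W=(-1)^{\operatorname{rk}W}\det W\cdot\mathsf S^\bullet W.\tag{2}
$$

We use the Künneth formula, equivariant localization [Th] and equivariant Riemann–Roch [EG] freely.

**2.1.2.** Let $M=\operatorname{Hilb}(X,n)$, let $\mathcal I$ be the universal ideal, and let $p:M\times X\to M$ be the projection. The Atiyah class of $\mathcal I$ defines a perfect obstruction theory [HT] with

$$
T^{\rm vir}=Rp_*R\mathcal Hom(\mathcal I,\mathcal I)_0[1],\tag{3}
$$

where the subscript means the trace-free part. By Serre duality, its class in K-theory is

$$
T^{\rm vir}=\mathcal O^{[n]}-\overline{K^{[n]}}-\chi(\mathcal O_Z,\mathcal O_Z).\tag{4}
$$

If $Z$ is fixed by $\mathsf T$ and $V_x$ is the character of $\mathcal O_{Z,x}$, then filtering by skyscraper sheaves gives

$$
\chi(\mathcal O_Z,\mathcal O_Z)=\sum_xV_x\overline V_x\,\Lambda^\bullet T_xX.\tag{5}
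$$

A presentation $T^{\rm vir}=[E_0\to E_1]$ by vector bundles determines a cone $C\subset E_1$, and

$$
\mathcal O^{\rm vir}=\sum(-1)^i\mathcal T_i,\qquad \mathcal T_i=\mathcal Tor_i^{E_1}(\mathcal O_C,\mathcal O_M).
$$

The sheaves $\mathcal T_i$ depend only on the obstruction theory [BF, Remark 5.4].

**2.1.3.** Let $X$ be toric and $\mathsf T$ its dense torus. Then $M^{\mathsf T}$ consists of the subschemes given by monomial ideals, and their deformation and obstruction spaces have no trivial weight [MNOP1, Section 4]. For an equivariant line bundle $\mathcal L$ on $M$, virtual localization [CK, Q] therefore reads

$$
\chi(M,\mathcal O^{\rm vir}\otimes\mathcal L)=\sum_{Z\in M^{\mathsf T}}\mathcal L_Z\ \mathsf S^\bullet\,\overline{T^{\rm vir}_Z}.\tag{6}
$$

### 2.2. The square root

**2.2.1.** For a line bundle $L$ on $X$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $S^nX$. Let $\nu:M\to S^nX$ be the Hilbert–Chow map, which is proper. We have

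$$
\det L^{[n]}=\det\mathcal O^{[n]}\otimes\nu^*L^{(n)}.
$$

Indeed, a trivialization of $L$ near $Z$ identifies both sides with $\det\mathcal O^{[n]}$, and changing it by a unit changes both identifications by the norm of that unit. By (4), the bundle under the square root in (1) is then

$$
(\det L_5^{[n]})^{-2}\otimes\delta,\qquad \delta=\det\chi(\mathcal O_Z,\mathcal O_Z).
$$

The weights of $\delta$ at fixed points are trivial by (5), because $\Lambda^\bullet T_xX$ has rank zero and trivial determinant. Also, $\delta$ has degree zero on any smooth projective curve mapping to $M$. Indeed, by Grothendieck–Riemann–Roch this degree is an integral over a fourfold of a multiple of $\operatorname{ch}(\mathcal O_Z)^\vee\operatorname{ch}(\mathcal O_Z)$, and each factor begins in codimension 3.

By localization and Riemann–Roch on the projective scheme $M^{\mathsf T}$, a line bundle affects Euler characteristics only through its weights and its numerical class. So $\delta^{1/2}$ may be dropped. With $A=L_5^{-1}$, which is an arbitrary equivariant line bundle, we get

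$$
\mathsf Z_X=\sum_n(-z)^n\,\chi\big(M,\ \mathcal O^{\rm vir}\otimes(\det\mathcal O^{[n]})^{-1}\otimes\nu^*A^{(n)}\big).\tag{7}
$$

**2.2.2.** Let $f_n(X,A)$ be the coefficient of $z^n$ in $\ln\mathsf Z_X$. Since $K\otimes(T_X+K-T_X^\vee-K^{-1})=-\Lambda^\bullet\Omega^2_X$, the Theorem asserts that $f_n(X,A)$ equals

$$
g_n(X,A)=-\sum_{km=n}\frac1k\,\psi^k\chi\big(X,\ \Lambda^\bullet\Omega_X^2\otimes(1+K+\dots+K^{m-1})\otimes A^m\big).\tag{8}
$$

From now on $n\ge1$ is fixed.

## 3. The Hilbert scheme of points of $\mathbb C^3$

### 3.1. Localization

**3.1.1.** Take $X=\mathbb C^3$ and $A=\mathcal O$. Let $t_1,t_2,t_3$ be the weights of the coordinate *functions*, so they are inverse to the variables of [O], and put $\kappa=t_1t_2t_3$.

Fixed points are plane partitions $\pi$, with $V=\sum_{(i,j,l)\in\pi}t_1^it_2^jt_3^l$ and indices starting from 0. By (4)–(7),

$$
\mathsf Z=\sum_\pi(-z)^{|\pi|}w_\pi,\qquad 
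w_\pi=\frac{\mathsf S^\bullet\Omega_\pi}{\det V},\qquad
\Omega_\pi=\overline V-\kappa V-V\overline V\prod_{i=1}^3(1-t_i).\tag{9}
$$

We must show that the coefficient $f_n(t_1,t_2,t_3)$ of $z^n$ in $\ln\mathsf Z$ equals

$$
g_n=-\sum_{k\mid n}\frac1k\,\frac{1-\kappa^n}{1-\kappa^k}\prod_{i=1}^3\frac{1-\kappa^k/t_i^k}{1-t_i^k}.\tag{10}
$$

Both functions are symmetric. For example, a single box has $\Omega_\pi=\sum_i(t_i-\kappa/t_i)$, which gives $f_1=g_1$.

### 3.2. Poles

**3.2.1.** Consider the following property of a rational function $f(t_1,t_2,t_3)$.

> **(A)** The product $P=f\cdot\prod_i(1-t_i^n)$ is a Laurent polynomial, and $P(\zeta,\zeta t_2,t_3)=P(\zeta,t_2,t_3)$ whenever $\zeta^n=1$.

The $k$th term of (10) has this property, because its $P$ is a Laurent polynomial in the $t_i^k$ which vanishes at $t_1=\zeta$ unless $\zeta^k=1$.

**Lemma 1.** *The function $f_n$ satisfies (A).*

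*Proof.* Let $X$ be a nonsingular projective toric threefold. At a fixed point $x$, let $t^x$ be the triple of cotangent weights and $A_x$ the weight of $A$. By (6), $\mathsf Z_X$ is the product over $x$ of the series (9) with $t\mapsto t^x$ and $z\mapsto zA_x$. Hence

$$
f_n(X,A)=\sum_xA_x^n\,f_n(t^x).\tag{11}
$$

This is a Laurent polynomial, since the Hilbert schemes of $X$ are projective.

For $c\in\mathbb Z$, take for $X$ the product of a Hirzebruch surface and $\mathbb P^1$ having adjacent fixed points with weights

$$
(t_1,t_2,t_3)\qquad\text{and}\qquad(t_1^{-1},\,t_1^ct_2,\,t_3).
$$

Let $D_1,D_2,D_3$ be the toric divisors through the first point, so that $D_2\cap D_3$ is the line joining the two. The weight of $\mathcal O(-D_i)$ is the conormal weight at fixed points of $D_i$, and is 1 at the other fixed points.

Sum (11) with signs $(-1)^{|I|}$ over the bundles $A=\mathcal O(-\sum_{i\in I}D_i)$. If $I$ runs over the subsets of $\{1,2,3\}$, only the first point survives, and the sum is $P$. So $P$ is a Laurent polynomial. If $I$ runs over the subsets of $\{2,3\}$, only our two points survive, so

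$$
\frac{P(t_1,t_2,t_3)}{1-t_1^n}+\frac{P(t_1^{-1},t_1^ct_2,t_3)}{1-t_1^{-n}}
$$

is a Laurent polynomial. The absence of a pole at $t_1=\zeta$ means that

$$
P(\zeta,t_2,t_3)=P(\zeta^{-1},\zeta^ct_2,t_3).
$$

The right side is therefore independent of $c$, which is (A) for the root $\zeta^{-1}$. ∎

### 3.3. Rigidity

**3.3.1.** The second property concerns the behaviour at infinity.

> **(B)** For generic $t$, the function $f(st_1,s^{-1}t_2,t_3)$ has finite limits as $s\to0$ and $s\to\infty$.

The substitution fixes $\kappa$, so (B) is visible for $g_n$.

To check it for $f_n$, note that $\Omega_\pi=-\kappa\overline\Omega_\pi$. As $\kappa$ is not a square, $\Omega_\pi=\sum_j(\mu_j-\kappa/\mu_j)$ for some weights $\mu_j\neq1,\kappa$. Since $\det\Omega_\pi=\kappa^{-|\pi|}(\det V)^{-2}$, the monomial $(\det V)^{-1}$ equals $\prod\mu_j$ times a power of $\kappa$. Thus $w_\pi$ is a power of $\kappa$ times

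$$
\prod_j\frac{\mu_j-\kappa}{1-\mu_j}.
$$

This satisfies (B), and so does $f_n$, being a polynomial in the $w_\pi$.

**3.3.2.** Together, the two properties leave little freedom.

**Lemma 2.** *If a symmetric rational function $f$ satisfies (A) and (B) and vanishes to second order along $t_1t_2=1$, then $f=0$.*

*Proof.* Consider the set of pairs $(\zeta_1,\zeta_2)$ of $n$th roots of unity for which $P(\zeta_1,\zeta_2,t_3)$ is identically zero. It is stable under exchanging the entries and, by (A), under $(\zeta_1,\zeta_2)\mapsto(\zeta_1,\zeta_1^{\pm1}\zeta_2)$. It contains every $(\zeta,\zeta^{-1})$, hence every $(\zeta,1)$. By Euclid's algorithm it contains all pairs.

Fix $\zeta$ with $\zeta^n=1$. By symmetry and what we just showed,

$$
P(t_1,t_2,\zeta)=(1-t_1^n)(1-t_2^n)\,R(t_1,t_2)
$$

for a Laurent polynomial $R$. Give $t_1,t_2,t_3$ the degrees $1,-1,0$. By (B), all monomials of $P$ have degree between $-n$ and $n$. So $R$ is homogeneous of degree zero, that is, a function of $t_1t_2$.

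On the other hand, $(1-t_1t_3)^2$ divides $P$. So the left side has a double zero at $t_1=\zeta^{-1}$, and $R$ vanishes there. A function of $t_1t_2$ with this property is zero.

Thus $1-t_3^n$ divides $P$, and by symmetry $f$ is a Laurent polynomial. By (B) it depends only on $t_1t_2$ and $t_3$. It vanishes at $t_1=t_3^{-1}$, so it is zero. ∎

### 3.4. Hooks

**3.4.1.** It remains to compare $f_n$ and $g_n$ to first order at $u=1$, where $u=t_1t_2$. Write $t=t_3$, and on the divisor $u=1$ write $t_1=s$, $t_2=s^{-1}$. The *layers* of $\pi$ are its slices at fixed powers of $t$. They are nested Young diagrams.

**Lemma 3.** *For $\pi\ne\varnothing$, the weight $w_\pi$ vanishes along $u=1$. The zero is simple exactly when all nonempty layers of $\pi$ are one and the same hook.*

*Proof.* For a weight $\mu\ne1$, the factor $1-\mu$ vanishes along $u=1$ exactly when $\mu$ is a power of $u$, and then the zero is simple. So the order of $w_\pi$ is minus the constant term of $\Omega_\pi|_{u=1}$.

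Write $V|_{u=1}=\sum_{j\geq 0}V_j(s)\,t^j$ and $v_j=(1-s)V_j$, and declare the powers of $s$ orthonormal. Let $d_j$ be the number of boxes on the main diagonal of the $j$th layer. The coefficients of $V_j$ are the lengths of the diagonals of that layer. They rise from 0 to $d_j$ and fall back to 0 in steps of at most one, so $\|v_j\|^2=2d_j$. By (9), the order is

$$
-d_0+\sum_{j\ge0}\big(\|v_j\|^2-(v_j,v_{j+1})\big)=\frac12\sum_{j\ge0}\|v_j-v_{j+1}\|^2 .
$$

If there are $m$ nonempty layers, the term $j=m-1$ on the right contributes $d_{m-1}\ge1$. The total is 1 exactly when the top layer is a hook and the other terms vanish. Since the layers are nested, the latter means that they coincide. ∎

In particular, the nonlinear terms of the logarithm vanish to second order, and

$$
f_n\equiv\sum_{|\pi|=n}(-1)^nw_\pi \pmod{(1-u)^2}.\tag{12}
$$

**3.4.2.** Let $\pi$ consist of $m$ copies of a hook of size $k=a+b+1$, where $km=n$. Then $V=UJ$ with

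$$
U=1+(t_1+\dots+t_1^a)+(t_2+\dots+t_2^b),\qquad J=1+t+\dots+t^{m-1}.
$$

Put $N=U\overline U(1-t_1)(1-t_2)$. Since $J\overline J(1-t)=\overline J-tJ$, we have

$$
\Omega_\pi=\overline J\,(\overline U-N)-tJ\,(uU-N).
$$

The part not involving $t$ is

$$
\overline U-N=\overline U\,\big(t_1^{a+1}+t_2^{b+1}+u-ut_1^a-ut_2^b\big).
$$

The powers of $u$ in these five products are $0,\,0,\,u,\,-u,\,-u$. So $\Omega_\pi=-u+\Omega'$, where $\Omega'$ contains no power of $u$, and

$$
w_\pi=(1-u)\,\mathsf S^\bullet\Omega'/\det V .
$$

Now set $u=1$. Then $U=s^{-b}+\dots+s^a$ and $N=2-s^k-s^{-k}$, and

$$
\Omega'=\overline W-tJ(U-N),\qquad W=1+J(U-N).
$$

The module $W$ has no trivial weight, has rank $n+1$, and has determinant $\det V$. Put $y=t^m$ and $\theta(x)=\dfrac{1-yx}{1-x}$. By (2),

$$
\begin{aligned}
\frac{(-1)^nw_\pi}{1-u}\bigg|_{u=1}
&=-\mathsf S^\bullet\big(1+(1-y)(U-N)\big)\\
&=-\mathsf S^\bullet\big(y+(1-y)(s^k+s^{-k}+U-1)\big)\\
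&=-\frac{\theta(s^k)\,\theta(s^{-k})}{1-y}\prod_{\substack{-b\le j\le a\\ j\ne0}}\theta(s^j).
\end{aligned}\tag{13}
$$

**3.4.3.** The residues of $\dfrac{dx}{x}\displaystyle\prod_{j=1}^k\frac{x-yx_j}{x-x_j}$ add up to zero, which gives the classical identity

$$
\sum_{i=1}^k\prod_{j\ne i}\theta(x_j/x_i)=\frac{1-y^k}{1-y}.
$$

For $x_j=s^j$, the term $i=b+1$ is the product in (13). This sums (13) over all hooks of size $k$. Further, clearing denominators shows that

$$
-\frac{\theta(x)\,\theta(x^{-1})}{(1-y)^2}=h(x)-h(y),\qquad h(x)=\frac{x}{(1-x)^2}.\tag{14}
$$

As $y^k=t^n$, we conclude from (12) and Lemma 3 that

$$
\frac{f_n}{1-u}\bigg|_{u=1}=(1-t^n)\sum_{km=n}\big(h(s^k)-h(t^m)\big).
$$

In (10), the factor $\frac1k(1-u^k)$ divided by $1-u$ tends to 1. So (14) with $y=t^k$ gives

$$
\frac{g_n}{1-u}\bigg|_{u=1}=(1-t^n)\sum_{km=n}\big(h(s^k)-h(t^k)\big).
$$

The two sums agree, since $k$ and $m$ both run over the divisors of $n$. Lemma 2, applied to $f_n-g_n$, now proves the Theorem for $\mathbb C^3$. By localization, it follows for all toric threefolds.

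## 4. General threefolds

We will show that $f_n(X,A)$ has the same shape as (8), with universal coefficients. An expression of that shape is determined by its value on $\mathbb C^3$.

### 4.1. Natural sheaves

**4.1.1.** A *family* is a smooth morphism $X\to B$ of relative dimension 3 between nonsingular quasiprojective varieties, not necessarily connected. Products, symmetric powers, Hilbert schemes and tangent spaces are taken relative to $B$. A *map of families* $\phi:X/B\to X'/B'$ is a commutative square which is étale on fibres.

Let $U_\phi\subset S^nX$ be the open set of cycles on whose support $\phi$ is injective. The map $U_\phi\to B\times_{B'}S^nX'$ is étale, and over $U_\phi$ the Hilbert scheme of $X$ is the pullback of that of $X'$. See [FR, Section 5] for these standard facts.

**Definition.** A *natural sheaf* $F$ consists of a coherent sheaf $F_X$ on $S^nX$ for every family, and an isomorphism $\phi^*F_{X'}\cong F_X$ over $U_\phi$ for every map of families, compatibly with composition.

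If a group $G$ acts on a family, the action and the projection $G\times X\to X$ are both maps of families. So natural sheaves, and morphisms between them, are automatically equivariant.

**4.1.2.** Near any finite subset of a fibre, one can choose three functions with prescribed distinct values in $\mathbb C^3$ and independent differentials along the fibre. They give a map from an open subfamily to $\mathbb C^3/\mathrm{pt}$, which we call a *chart*. The sets $U_\phi$ for charts $\phi$ cover $S^nX$ and are smooth over $S^n\mathbb C^3$. This has two consequences.

First, suppose we are given morphisms $\phi^*F_{X'}\to F_X$ compatible with composition and with restriction to open sets. If they are isomorphisms for charts, they are isomorphisms for all $\phi$, because $\phi$ followed by a chart is again a chart. So any operation commuting with flat pullback preserves naturality. This applies to kernels and cokernels, and natural sheaves form an abelian category.

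Second, for a partition $\lambda$ of $n$, let $\Sigma_\lambda\subset S^nX$ be the stratum of cycles with multiplicities $\lambda$. Charts carry all points of $\Sigma_\lambda$ to one cycle in $\mathbb C^3$. So the fibres of a natural sheaf along $\Sigma_\lambda$ have constant dimension, the same for all families.

**4.1.3.** The sheaves that compute (7) are of this kind.

**Lemma 4.** *The sheaves $R^j\nu_*\big(\mathcal T_i\otimes(\det\mathcal O^{[n]})^{-1}\big)$ are natural, and only finitely many are nonzero.*

*Proof.* The complex $R\mathcal Hom(\mathcal I,\mathcal I)_0$ is acyclic away from the universal subscheme, which is finite over $M$. So (3) makes sense for any family, proper or not.

Over $U_\phi$, a map $\phi$ identifies the universal subscheme of $X$ with the pullback of that of $X'$. It exhibits a neighbourhood of the first as an étale neighbourhood of the second, on which the universal ideals correspond. Hence it identifies the bundles $\mathcal O^{[n]}$ and the complexes (3). By functoriality of the Atiyah class, it also identifies the maps from the duals of these complexes to the relative cotangent complexes. All this is compatible with composition.

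Thus every family has a relative perfect obstruction theory, which in a chart is pulled back from $\mathbb C^3$. The cone, the Tor sheaves and $R^j\nu_*$ commute with this smooth pullback, so 4.1.2 applies. Finiteness can be checked on $\mathbb C^3$. ∎

### 4.2. Dévissage

**4.2.1.** Let $\lambda$ have $r$ parts, let $\Gamma\subset S_r$ be the group permuting equal parts, and put $G_\lambda=GL(3)^r\rtimes\Gamma$. The map

$$
\sigma:X^r\to S^nX,\qquad (x_i)\mapsto\sum\lambda_ix_i,
$$

is finite, with image the closure of $\Sigma_\lambda$. It identifies $\Sigma_\lambda$ with the free quotient by $\Gamma$ of the locus of distinct points.

Applied to the tangent spaces at $x_1,\dots,x_r$, a finite-dimensional $G_\lambda$-module $E$ gives a $\Gamma$-equivariant vector bundle $E_X$ on $X^r$. We call the natural sheaf

$$
\langle E\rangle=(\sigma_*E_X)^\Gamma
$$

a *standard sheaf*.

**Lemma 5.** *Standard sheaves generate the Grothendieck group of natural sheaves.*

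*Proof.* Let $F$ be supported on a closed union of strata $\Sigma$. We use induction on the number of strata. Filtering by powers of the ideal of $\Sigma$, we may assume that $F$ is a sheaf on the reduced scheme $\Sigma$. Choose $\Sigma_\lambda\subset\Sigma$ with the largest number of parts. It is open in $\Sigma$, and $F$ is a vector bundle on it by 4.1.2.

We first filter this bundle. Let $Y$ be the disjoint union of $r$ copies of $\mathbb C^3$, with origins $0_i$. The group $G_\lambda$ acts on $Y$ and fixes the cycle $\sum\lambda_i0_i$. Let $E$ be the fibre of $F_Y$ at this cycle. It is a $G_\lambda$-module, and we let $E=\bigoplus E^{(l)}$ be its weight decomposition under the central scalars.

Given a family $X$, deform $X\times_B\Sigma_\lambda$ to the normal cone of the support of the tautological cycle. That support is finite and étale over $\Sigma_\lambda$. So we get a $\mathbb C^\times$-equivariant family over $\Sigma_\lambda\times\mathbb A^1$, with a distinguished cycle of type $\lambda$ in each fibre. Evaluating $F$ at these cycles gives a $\mathbb C^\times$-equivariant vector bundle on $\Sigma_\lambda\times\mathbb A^1$.

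Over $1\in\mathbb A^1$ this bundle is $F_X|_{\Sigma_\lambda}$. Over $0$ the family is $\bigsqcup_iT_{x_i}X$, the $Y$-bundle associated with the principal $G_\lambda$-bundle of frames. There our vector bundle is $\langle E\rangle|_{\Sigma_\lambda}$, by naturality. The Rees construction now gives a finite filtration of $F_X|_{\Sigma_\lambda}$ with quotients $\langle E^{(l)}\rangle|_{\Sigma_\lambda}$. Maps of families induce maps of the deformation spaces, so the filtration and these identifications are natural.

Let $\iota$ be the inclusion of the complement of $\Sigma\setminus\Sigma_\lambda$ in $S^nX$. The functor $\iota_*$ commutes with flat pullback, so 4.1.2 applies to it. Taking preimages under $F\to\iota_*\iota^*F$ extends our filtration to $F$. We may therefore assume that $\iota^*F\cong\iota^*\langle E'\rangle$ for a $G_\lambda$-module $E'$.

Let $F'\subset\iota_*\iota^*F$ be the sum of the images of $F$ and $\langle E'\rangle$. It is coherent and natural. The kernels and cokernels of

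$$
F\longrightarrow F'\longleftarrow\langle E'\rangle
$$

are supported on $\Sigma\setminus\Sigma_\lambda$, so the induction hypothesis applies to them. ∎

### 4.3. Conclusion of the proof

**4.3.1.** Return to a single threefold $X$ as in 1.1.2. For an irreducible representation $\rho$ of $GL(3)$, put

$$
p_{k,m,\rho}=\psi^k\chi\big(X,\rho(\Omega^1_X)\otimes A^m\big),
$$

and give this quantity the weight $km$.

The Euler characteristic of $\langle E\rangle\otimes A^{(n)}$ is the average, over $\gamma\in\Gamma$, of the trace of $\gamma$ on $\chi(X^r,E_X\otimes\boxtimes_iA^{\lambda_i})$. Decompose $E$ into isotypic components for $GL(3)^r$, of types $\rho_1\boxtimes\dots\boxtimes\rho_r$. A component contributes to the trace only if $\gamma$ preserves it, that is, if $\rho_i$ is constant along the cycles of $\gamma$. By Schur's lemma, $\gamma$ then acts by permuting the factors and by an operator on the multiplicity space.

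By the Künneth formula, the contribution is the trace of that operator times $\prod p_{k,m,\rho}$. The product runs over the cycles of $\gamma$, where $k$ is the length of the cycle and $m,\rho$ are the values of $\lambda_i,\rho_i$ on it. If $X$ is not proper, one makes the same computation on $(X^{\mathsf T})^r$, tensoring each factor with the symmetric algebra of the conormal bundle of $X^{\mathsf T}$.

By (7) and Lemmas 4 and 5, the coefficient of $z^n$ in $\mathsf Z_X$ is thus a polynomial of weight $n$ in the $p_{k,m,\rho}$, with complex coefficients independent of $X$, $A$ and $\mathsf T$. This holds for every $n$, so the same is true of $f_n(X,A)$.

**4.3.2.** Replace $X$ by $d$ disjoint copies of itself. Every $p_{k,m,\rho}$ is multiplied by $d$. So is $f_n$, because the Hilbert schemes and their obstruction theories become products, and $\mathsf Z_X$ becomes $\mathsf Z_X^d$. As this holds for all $d$, the value $f_n(X,A)$ is given by the linear part of our polynomial.

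The expression (8) is linear too. Hence there are symmetric Laurent polynomials $R_k$ in three variables, viewed as complex combinations of characters of $GL(3)$, such that

$$
f_n(X,A)-g_n(X,A)=\sum_{km=n}\psi^k\chi\big(X,R_k(\Omega_X^1)\otimes A^m\big)\tag{15}
$$

for all $X$, $A$ and $\mathsf T$. For $X=\mathbb C^3$, Section 3 gives

$$
\sum_{k\mid n}\frac{R_k(t_1^k,t_2^k,t_3^k)}{\prod_i(1-t_i^k)}=0.\tag{16}
$$

**4.3.3.** Let $x_1,x_2,x_3$ be the equivariant Chern roots of $T_X$. In equivariant cohomology, $\psi^k$ multiplies classes of complex degree $j$ by $k^j$, and integration over $X$ lowers the degree by 3. So Riemann–Roch turns the right side of (15) into

$$
\int_Xe^{\,n\,c_1(A)}\ \sum_{k\mid n}R_k\big(e^{-kx_1},e^{-kx_2},e^{-kx_3}\big)\prod_{i=1}^3\frac{x_i}{1-e^{-kx_i}},
$$

where the integral is defined by localization if $X$ is not proper. The sum is a power series in the $x_i$. It equals $x_1x_2x_3$ times the left side of (16) at $t_i=e^{-x_i}$, so it is zero. Thus $f_n(X,A)=g_n(X,A)$ for all $n$, and the Theorem is proved. ∎
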